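\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\EO}{\mathsf{EO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Simpler Near-Cubic Time Algorithm for\\ Submodular Function Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ene and Nguyen that a
submodular function on $n$ elements can be minimized with $O(n^2\log n)$
evaluations and $\widetilde O(n^3)$ further arithmetic operations. Their
algorithm couples a cutting plane method with an implication graph and two
dynamic matrix data structures. Ours cuts only at points whose coordinates are
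well separated, which makes implications unnecessary, and its cutting plane
method consists of two rank-one updates. It uses $O(n^3\log^2 n)$ arithmetic
operations with high probability, and its output is always correct.
\end{abstract}

\section{Introduction}

Minimizing a submodular function through a value oracle is a basic problem of
combinatorial optimization, with minimum cut as a special case. Gr\"otschel,
Lov\'asz and Schrijver \cite{GLS88} solved it in strongly polynomial time by
the ellipsoid method, and combinatorial algorithms followed
\cite{Sch00,IFF01}. Faster cutting plane methods brought the cost down to
$\widetilde O(n^3)$ evaluations and $\widetilde O(n^4)$ other operations
\cite{LSW15,DVZ21,JLSZ24}. Jiang \cite{Jia21} showed that $O(n^2\log n)$
evaluations suffice if exponential time is allowed. Recently, Ene and Nguyen
\cite[Theorem 1]{EN26} matched this number of evaluations with a randomized
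algorithm that needs only $O(n^3\log^{O(1)}n)$ other operations. In this work,
we give an elementary proof of their theorem in the following slightly stronger
form. As in \cite{EN26}, real arithmetic, including square roots, is exact and
has unit cost.

\begin{thm}\label{thm:main}
Let $h$ be a submodular function on $n\ge2$ elements, given by a value oracle
that takes time at most $\EO$ per call. There is a randomized algorithm that
makes $O(n^2\log n)$ oracle calls and whose output is always an exact minimizer
of $h$. With probability at least $1-2^{-n}$, it stops within total time
$O(n^2\log n\cdot\EO+n^3\log^2 n)$.
\end{thm}

The closest work is \cite{EN26}, from which we keep the plan of running a
single cutting plane method in the original space through all contractions.
That paper derives contractions from dual certificates, using the arc-finding
framework of \cite{IFF01}. It recenters a self-concordant barrier along a
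penalty path, and it obtains its running time from inverse maintenance
\cite{LS15} and leverage score maintenance \cite{JLSW20}. We need none of these
components. We do not treat the slower deterministic variant that is also given
in \cite{EN26}.

Several of our ingredients are borrowed. The separation oracle is the greedy
algorithm of Edmonds \cite{Edm70} with the sliding technique of \cite{DVZ21}.
Using integrality to reduce the dimension along a thin direction goes back to
\cite{GLS88} and is central to \cite{Jia21,JLSZ24}. The log-determinant
potential and the insertion of cuts with a small fixed leverage score are due
to Vaidya \cite{Vai96}. From Obozov and Gasnikov \cite{OG26} we take the idea
of reweighting one row at a time, always the row with the largest discrepancy,
and charging each update to a penalty term in the potential. Their method also
maintains a center, with the help of fast matrix multiplication. Our additions
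are the use of separated query points in place of arc finding, and a cutting
plane method that needs no center. Section~\ref{sec:overview} explains both.
No result of these papers is used in the proofs.

\section{Preliminaries}

Let $U=\{1,\dots,n\}$. The function $h\colon2^U\to\R$ is submodular, that is,
$h(X)+h(Y)\ge h(X\cup Y)+h(X\cap Y)$ for all $X,Y\subseteq U$. We write $e_i$
for a standard unit vector, $\one_X$ for the indicator vector of $X$, and
$a(X)=\ip{a}{\one_X}$. Let $[s]_+=\max(s,0)$, and let
$\|x\|_M=\sqrt{x^\top Mx}$ for positive definite $M$.

\textbf{Leverage scores.} Let $A\in\R^{m\times n}$ have rank $n$ and rows
$a_1,\dots,a_m$, and put $H=A^\top A$. The leverage score of row $i$ is
$\ell_i=a_i^\top H^{-1}a_i$. The scores are the diagonal entries of the
orthogonal projection $AH^{-1}A^\top$, so $0\le\ell_i\le1$ and
$\sum_i\ell_i=n$. For every $x\in\R^n$ we have $\|Ax\|_2=\|x\|_H$ and
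$\|AH^{-1}x\|_2=\|x\|_{H^{-1}}$.

\textbf{Rank-one updates.} If $H'=H+\beta aa^\top$ is positive definite and
$w=H^{-1}a$, then
\begin{equation}\label{eq:rank-one}
\det H'=(1+\beta\ip{a}{w})\det H,\qquad
(H')^{-1}=H^{-1}-\frac{\beta\,ww^\top}{1+\beta\ip{a}{w}}.
\end{equation}

\section{Overview of the algorithm}\label{sec:overview}

The algorithm keeps a partition of $U$ into blocks that no minimizer splits.
It also keeps inequalities $\ip{a_i}{x}\le1$ on $\R^n$ that hold for the
indicator vector of every minimizer. Progress is measured by $\det H$, where
$H=\sum_ia_ia_i^\top$. If all rows have polynomial length, then
$\ln\det H=O(n\log n)$, so a method that makes constant progress per step must
stop after $O(n\log n)$ steps. The danger is a cut in a direction in which the
feasible region is already very thin, since such a cut requires a very long
row. In \cite{EN26} this event starts a search for arcs. We arrange that it
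never occurs.

\begin{itemize}
\item If the coordinates of a query point $z$ on different blocks differ by at
least $\delta$, then the greedy vector $b$ satisfies
$\ip{b}{z}\ge\frac{\delta}{2}\|b\|_1$, whatever the values of $h$ are. This
keeps the new row short.

\item A small random perturbation of the query point separates coordinates $u$
and $v$, unless the region is thin in the direction $e_u-e_v$. In that case no
minimizer separates $u$ from $v$, and we merge their blocks. A merge changes
none of the matrices.

\item In place of a center, we keep positive multipliers $y$ with
$\sum_iy_ia_i=0$. A new row joins this dependency at the price of a small
correction to the old multipliers. The query point is chosen so that this
correction costs little. When a multiplier becomes too small, we scale it up
and scale its row down.
\end{itemize}

A single potential pays both for the cuts and for these rescalings.

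\section{The separation oracle at separated points}\label{sec:oracle}

The algorithm maintains a partition of $U$ into \emph{blocks}, each with one
of its elements as \emph{representative}. Initially the blocks are singletons.
It first evaluates $h(\varnothing)$ and $h(U)$. At all times it stores the
least value $\mu$ evaluated so far and a \emph{witness} $W$ with $h(W)=\mu$.

A point $z\in\R^n$ is \emph{$\delta$-separated}, for $\delta>0$, if
$|z_u-z_v|\ge\delta$ for all distinct representatives $u,v$. Given such a
point, the oracle orders the representatives $v_1,\dots,v_N$ so that
$z_{v_1}>\dots>z_{v_N}$. Let $P_j$ be the union of the blocks of
$v_1,\dots,v_j$, so that $P_0=\varnothing$ and $P_N=U$. The oracle evaluates
$h(P_1),\dots,h(P_{N-1})$, updates $\mu$ and $W$, and then returns the
\emph{greedy vector}
\[
b=\sum_{j=1}^{N-1}\bigl(h(P_j)-\mu\bigr)\,(e_{v_j}-e_{v_{j+1}})\in\R^n .
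\]
In particular, $b=0$ if there is only one block.

\begin{lem}[Greedy cuts are valid and deep]\label{lem:greedy}
With $\mu$ at its updated value, the following hold.
\begin{enumerate}[label=(\alph*)]
\item $b(X)\le h(X)-\mu$ for every union of blocks $X$.
\item $\ip{b}{z}\ge\frac{\delta}{2}\|b\|_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $g_j=h(P_j)-\mu$, which is nonnegative for $0\le j\le N$.

(a) Let $c=\sum_{j=1}^N(g_j-g_{j-1})e_{v_j}$. If $v_j\in X$, then $X$ contains
the block of $v_j$, and submodularity for $X\cap P_j$ and $P_{j-1}$ gives
\[
c_{v_j}=h(P_j)-h(P_{j-1})\le h(X\cap P_j)-h(X\cap P_{j-1}).
\]
If $v_j\notin X$, the right side is zero. Summing gives
$c(X)\le h(X)-h(\varnothing)$. Since $b=c+g_0e_{v_1}-g_Ne_{v_N}$, we obtain
$b(X)\le c(X)+g_0\le h(X)-\mu$.

(b) We have
$\ip{b}{z}=\sum_{j=1}^{N-1}g_j(z_{v_j}-z_{v_{j+1}})\ge\delta\sum_{j=1}^{N-1}g_j$,
whereas $\|b\|_1\le2\sum_{j=1}^{N-1}g_j$.
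\end{proof}

\section{Cutting plane method without recentering}\label{sec:method}

\subsection{Algorithm invariants and the potential}

The state of the method is a matrix $A\in\R^{m\times n}$ with rows $a_i$ and a
vector $y\in\R^m$ of multipliers. Throughout, $m$ is the current number of
rows, $H=A^\top A$, and $\ell$ is the vector of leverage scores. We maintain
three invariants.
\begin{enumerate}[label=(I\arabic*)]
\item $A$ has rank $n$, and $A^\top y=0$.
\item $1\le y_i\le18m$ and $\|a_i\|_2\le m^{10}$ for all $i$.
\item Every minimizer $X$ of $h$ is a union of blocks and satisfies
$a_i(X)\le1$ for all $i$.
\end{enumerate}
Define the \emph{deficits} and the \emph{potential} by
\[
d_i=[\,3+64\ell_i-y_i\,]_+,\qquad \Phi=64\ln\det H-\|d\|_2^2 .
\]
Initially, $A$ consists of the $2n$ rows $\pm e_u$, and every multiplier is
$35$. Then the invariants hold, $H=2I$, $\ell_i=1/2$, $d=0$ and $\Phi>0$. Rows
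are never deleted, so always $m\ge2n\ge4$.

In the proofs below, primes denote values after a step. We will use one
observation twice: if $3+64\ell'_j-y'_j\le d_j+p_j$, then $d'_j\le|d_j+p_j|$.

\subsection{Shrink steps}\label{sec:shrink}

Fix $\eta=2^{-15}$. When some deficit exceeds $1$, a \emph{shrink step} takes
an index $i$ of largest deficit and sets
\[
a_i\gets\sqrt{1-\eta}\;a_i,\qquad y_i\gets y_i/\sqrt{1-\eta}.
\]

\begin{lem}[Shrink steps make progress]\label{lem:shrink}
A shrink step preserves the invariants and increases $\Phi$ by at least $\eta$.
\end{lem}

\begin{proof}
\emph{Invariants.} The rank and the product $y_ia_i$ are unchanged. Shortening
$a_i$ preserves $a_i(X)\le1$ and the bound on its length. From
$d_i=3+64\ell_i-y_i>1$ we get $y_i<66$, so $1\le y_i'<67\le18m$.

\emph{The determinant.} Since $H'=H-\eta a_ia_i^\top$, equation
\eqref{eq:rank-one} gives
\[
\ln\det H'-\ln\det H=\ln(1-\eta\ell_i)\ge-\eta\ell_i-\eta^2 .
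\]

\emph{Leverage moves to rows of smaller deficit.} Let $f=\ell'-\ell$. Since
$H'\preceq H$, we have $f_j\ge0$ for $j\ne i$, and $\ell_i'\ge(1-\eta)\ell_i$,
so $f_i\ge-\eta$. Also $\sum_jf_j=0$. By these facts and the choice of $i$,
\[
\|f\|_2\le\|f\|_1\le2\eta,\qquad
\ip{d}{f}=\sum_{j\ne i}(d_j-d_i)f_j\le0 .
\]

\emph{The deficits.} Let $p=64f-\frac{\eta}{2}y_ie_i$, so that
$\|p\|_2\le128\eta+33\eta=161\eta$. Because $y_i'\ge(1+\eta/2)y_i$, we have
$3+64\ell'_j-y'_j\le d_j+p_j$ for all $j$. Hence
\[
\|d'\|_2^2\le\|d+p\|_2^2\le\|d\|_2^2-\eta\,d_iy_i+161^2\eta^2 .
\]
Both $d_i$ and $y_i$ are at least $1$, so $d_iy_i\ge d_i+y_i-1=64\ell_i+2$.
Altogether,
\[
\Phi'-\Phi\ge-64\eta\ell_i-64\eta^2+\eta(64\ell_i+2)-161^2\eta^2
=2\eta-25985\,\eta^2\ge\eta .\qedhere
\]
\end{proof}

\subsection{Contractions and the query point}\label{sec:contract}

Call two distinct representatives $u,v$ \emph{close} if
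$\|e_u-e_v\|_{H^{-1}}<1/(36m^2)$. To \emph{contract} them is to merge their
blocks and keep $u$ as the representative. This leaves $A$, $y$ and $\Phi$
unchanged.

\begin{lem}[Contractions are safe]\label{lem:contract}
Contracting a close pair preserves the invariants.
\end{lem}

\begin{proof}
Let $X$ be a minimizer. By (I1), $\sum_iy_i\,a_i(X)=0$, so the positive terms
of this sum balance the negative ones. Using (I2) and (I3),
\[
\|\one_X\|_H=\|A\one_X\|_2\le\sum_iy_i\,|a_i(X)|
=2\sum_iy_i\,[a_i(X)]_+\le2\sum_iy_i\le36m^2 .
\]
For a close pair, Cauchy--Schwarz gives
$|\ip{e_u-e_v}{\one_X}|\le\|e_u-e_v\|_{H^{-1}}\|\one_X\|_H<1$. The left side is
an integer, so $X$ contains both $u$ and $v$ or neither of them.
\end{proof}

To choose a query point, draw $\xi_1,\dots,\xi_m$ independently and uniformly
from the set $\{k/(4m^3):k=1,\dots,m^2\}$, and put
\begin{equation}\label{eq:query}
z=H^{-1}A^\top(\xi-d),\qquad\delta=\frac1{288m^6}.
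\end{equation}
Note that $\xi\in[0,1]^m$ and $\|\xi\|_2\le1/4$.

\begin{lem}[The query point is separated]\label{lem:sample}
If no pair is close, then $z$ is $\delta$-separated with probability at least
$7/8$.
\end{lem}

\begin{proof}
Fix distinct representatives $u,v$ and let $r=AH^{-1}(e_u-e_v)$. Then
$z_u-z_v=\ip{r}{\xi-d}$. Since $\|r\|_2=\|e_u-e_v\|_{H^{-1}}\ge1/(36m^2)$, some
coordinate satisfies $|r_j|\ge1/(36m^3)$. Condition on all entries of $\xi$
except $\xi_j$. The $m^2$ equally likely values of $z_u-z_v$ are then at least
$|r_j|/(4m^3)\ge2\delta$ apart, so at most one lies in $(-\delta,\delta)$. A
union bound over at most $n^2/2\le m^2/8$ pairs completes the proof.
\end{proof}

\subsection{Cut steps}\label{sec:cut}

Suppose that all deficits are at most $1$, that the point $z$ of
\eqref{eq:query} is $\delta$-separated, and that its greedy vector $b$ is
nonzero. A \emph{cut step} computes
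\[
a=\frac{b}{8\|b\|_{H^{-1}}},\qquad q=AH^{-1}a .
\]
It replaces $y$ by $y-4q$ and then appends the row $a$ with multiplier $4$.

\begin{lem}[Cut steps make progress]\label{lem:cut}
A cut step preserves the invariants and increases $\Phi$ by at least $1/4$.
\end{lem}

\begin{proof}
We have $\|q\|_2=\|a\|_{H^{-1}}=1/8$. By Lemma~\ref{lem:greedy}(b) and
\eqref{eq:query},
\begin{equation}\label{eq:deep}
0\le\frac{\delta}{2}\|a\|_1\le\ip{a}{z}=\ip{q}{\xi-d}.
\end{equation}

\emph{Invariants.} Since $A^\top q=a$, we have $A^\top(y-4q)+4a=0$, which gives
(I1). Each old multiplier was at least $2$, because its deficit was at most
$1$, and it changes by at most $4\|q\|_2=1/2$. As $m$ grows by one, the bounds
on $y$ in (I2) persist. Both $\xi$ and $d$ lie in $[0,1]^m$, so the right side
of \eqref{eq:deep} is at most $\sqrt m/8$. Therefore
\[
\|a\|_2\le\|a\|_1\le\frac{\sqrt m}{4\delta}=72\,m^{13/2}\le m^{10},
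\]
where we used $m\ge4$. This proves (I2). For a minimizer $X$,
Lemma~\ref{lem:greedy}(a) gives $b(X)\le h(X)-\mu\le0$. Thus $a(X)\le0$, and
(I3) persists.

\emph{The deficits.} Since $H'=H+aa^\top\succeq H$, no old leverage score
increases, and the new row has score at most $\|a\|_{H^{-1}}^2=1/64$. So the
new row has deficit $0$, and every old row satisfies
$3+64\ell'_j-y'_j\le d_j+4q_j$. By \eqref{eq:deep},
$\ip{q}{d}\le\ip{q}{\xi}\le1/32$. Hence
\[
\|d'\|_2^2\le\|d+4q\|_2^2=\|d\|_2^2+8\ip{q}{d}+16\|q\|_2^2\le\|d\|_2^2+\frac12 .
\]

\emph{Net progress.} By \eqref{eq:rank-one}, $\det H'=\frac{65}{64}\det H$.
Thus
$\Phi'-\Phi\ge64\ln\frac{65}{64}-\frac12\ge\frac{64}{65}-\frac12>\frac14$.
\end{proof}

\section{The complete algorithm and termination}\label{sec:algorithm}

Initialize the blocks, $\mu$ and $W$ as in Section~\ref{sec:oracle}, and $A$
and $y$ as in Section~\ref{sec:method}. Then repeat the following steps.
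\begin{enumerate}
\item While some deficit exceeds $1$, perform a shrink step.
\item While some pair of representatives is close, contract it.
\item Draw $z$ as in \eqref{eq:query}, redrawing until it is
$\delta$-separated.
\item Compute the greedy vector $b$ at $z$. If $b=0$, stop and return $W$.
Otherwise perform a cut step.
\end{enumerate}

\begin{prop}[Correctness and number of steps]\label{prop:steps}
For every outcome of the random draws, the algorithm performs $O(n\log n)$
shrink and cut steps. If it stops, the returned set minimizes $h$.
\end{prop}

\begin{proof}
The invariants hold throughout, by Lemmas~\ref{lem:shrink}, \ref{lem:contract}
and~\ref{lem:cut}. If $b=0$, apply Lemma~\ref{lem:greedy}(a) to a minimizer
$X$, which is a union of blocks by (I3). It gives $h(W)=\mu\le h(X)$, so $W$ is
a minimizer.

After $T$ shrink and cut steps we have $m\le2n+T$ and $\Phi\ge\eta T$, by
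Lemmas~\ref{lem:shrink} and~\ref{lem:cut}. By (I2),
$\tr H=\sum_i\|a_i\|_2^2\le m^{21}$, and so
\[
\eta T\le\Phi\le64\ln\det H\le64n\ln\tr H\le1344\,n\ln(2n+T).
\]
Using $\ln s\le2\sqrt s$ on the right gives $T=O(n^2)$. Substituting this back
gives $T=O(n\log n)$.
\end{proof}

\begin{proof}[Proof of the query bound in Theorem~\ref{thm:main}]
Apart from the two initial calls, only step~4 evaluates $h$, and it does so at
most $n-1$ times per execution. Every execution but the last is a cut step.
Proposition~\ref{prop:steps} therefore bounds the number of calls by
$O(n^2\log n)$.
\end{proof}

\section{Complete time bound}

\begin{proof}[Proof of the time bound in Theorem~\ref{thm:main}]
By Proposition~\ref{prop:steps}, there is an integer $T_*$, depending only on
$n$, with $n\le T_*=O(n\log n)$, that bounds both the number of shrink and cut
steps and the number of passes through steps 1--4. In particular
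$m=O(n\log n)$ throughout.

\emph{Cost of each operation.} We store $A$, $y$, $H^{-1}$ and $\ell$. A shrink
or cut step is a rank-one update of $H$. Formula \eqref{eq:rank-one} yields the
new inverse in $O(n^2)$ operations, and in its notation
\[
a_j^\top(H')^{-1}a_j=\ell_j-\frac{\beta\ip{a_j}{w}^2}{1+\beta\ip{a}{w}} .
\]
This updates each unchanged row's score in $O(n)$ operations. The score of the
one changed or new row is computed directly in $O(n^2)$ operations. Whether a
pair is close can be read from three entries of $H^{-1}$, so step~2 is a single
scan of the pairs and costs $O(n^2)$. Drawing $z$ and testing it takes two
matrix--vector products and a sort, and computing $a$ and $q$ also takes two
such products. Forming the sets $P_j$ and the vector $b$ costs $O(n^2)$. Thus
each shrink step, each draw, and the remainder of each pass costs
$O(mn)=O(n^2\log n)$.

\emph{Number of draws.} By Lemma~\ref{lem:sample}, each draw is rejected with
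probability at most $1/8$, conditioned on the past. At most $T_*$ draws are
accepted. If there are more than $2T_*$ draws, then at least $T_*$ of the first
$2T_*$ are rejected, which has probability at most
\[
\binom{2T_*}{T_*}8^{-T_*}\le2^{-T_*}\le2^{-n}.
\]
Outside this event, the algorithm stops after
$O(T_*\cdot n^2\log n)=O(n^3\log^2n)$ operations in addition to its
$O(n^2\log n)$ oracle calls.
\end{proof}

Aborting the algorithm when it asks for more than $2T_*$ draws gives the form
stated in \cite{EN26}: the time bound always holds, and an exact minimizer is
returned with high probability.

\end{document}
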